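\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{defn}[prop]{Definition}
\newtheorem{assu}[prop]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\HH}{\mathbb{H}^{n+1}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathcal{E}}
\newcommand{\W}{\mathcal{W}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\arsinh}{arsinh}

\begin{document}

\title[Volume preserving flows by general curvature functions]{Volume preserving flows by general curvature functions in hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study volume preserving flows of convex hypersurfaces in $\HH$ whose speed is a general increasing symmetric function $\Psi$ of the principal curvatures. No concavity and no variational structure are assumed. We show that every convex solution defined for all time, smooth or weak, converges smoothly and exponentially to a geodesic sphere. For homogeneous $\Psi$, every convex initial hypersurface has such a solution if and only if $\Psi(0,1,\dots,1)=0$. For the mean curvature, and for all powers of the $k$th mean curvature with $k<n$, the flow can become singular even if all initial principal curvatures are arbitrarily close to $1$. This answers the question of whether convexity is enough for convergence. The main tool is a two-point contraction estimate which needs no curvature bounds.
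\end{abstract}

\maketitle

\section{Introduction}
Let $n\ge2$ and let $M_0$ be a closed hypersurface in $\HH$ bounding a domain $\Omega_0$. This paper concerns the flow
\begin{equation}\label{flow}
\frac{\partial X}{\partial t}=\big(\phi(t)-\Psi(\kappa)\big)\nu,\qquad
\phi(t)=\frac1{|M_t|}\int_{M_t}\Psi\,d\mu_t,
\end{equation}
where $\nu$ is the outer unit normal of $M_t$ and $\kappa=(\kappa_1,\dots,\kappa_n)$ are its principal curvatures. The enclosed domain $\Omega_t$ has constant volume. We write $\Gamma_+=(0,\infty)^n$ and $\dot\Psi^i=\partial\Psi/\partial\kappa_i$. We denote by $E_k$ the $k$th elementary symmetric function, normalized by $E_k(1,\dots,1)=1$, so that $K=E_n$ is the Gauss curvature.

\begin{assu}\label{ass}
The function $\Psi:\overline\Gamma_+\to[0,\infty)$ is continuous and symmetric. In $\Gamma_+$ it is smooth and satisfies:
\begin{enumerate}
\item\label{a1} $\dot\Psi^i>0$ for all $i$;
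\item\label{a2} $\sum_i\kappa_i\dot\Psi^i$ is bounded on bounded sets, and $\Psi\le\Theta\sum_i\kappa_i\dot\Psi^i$ for a constant $\Theta$;
\item\label{a3} for each compact interval $I\subset(0,\infty)$ there is $C_I$ such that $\dot\Psi^i\le C_I\dot\Psi^j$ whenever $\kappa_i,\kappa_j\in I$.
\end{enumerate}
\end{assu}

\begin{rem}
Item \eqref{a2} is automatic if $\Psi$ is homogeneous of positive degree, and item \eqref{a3} is automatic if $n=2$. The assumption holds for every homogeneous function built by sums, products and positive powers from the quotients $E_k/E_l$, $k>l\ge0$, and the power means $(\sum\kappa_i^p)^{1/p}$, $p\neq0$. It also holds for the smooth speeds $f(K)$ of \cite{WYZ2}.
\end{rem}

\begin{defn}
A smooth closed hypersurface is convex if $\kappa\in\Gamma_+$ everywhere, and $h$-convex if $\kappa_i\ge1$ for all $i$. A convex body is a compact convex set with interior points. A global convex solution of \eqref{flow} is a family of convex bodies $\Omega_t$, $t\in[0,\infty)$, which solves \eqref{flow} in the weak sense of Definition \ref{weak}.
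\end{defn}

Smooth convex solutions on $[0,\infty)$ are global convex solutions. Our main result is the following.

\begin{thm}\label{main}
Let $\Psi$ satisfy Assumption \ref{ass}.
\begin{enumerate}
\item[(a)] Every global convex solution of \eqref{flow} is a smooth solution for large $t$, and converges exponentially in $C^\infty$ to a geodesic sphere enclosing the volume $|\Omega_0|$.
\item[(b)] If $\Psi=0$ on $\partial\Gamma_+$, then every convex body $\Omega_0$ is the initial value of a global convex solution. If $\partial\Omega_0$ is smooth and convex, this solution agrees with the classical one for as long as the latter exists.
\item[(c)] If $\Psi$ is homogeneous and $\Psi(0,1,\dots,1)>0$, then there is a smooth closed convex hypersurface from which no global convex solution starts.
\end{enumerate}
Hence, for homogeneous $\Psi$, the flow deforms every convex hypersurface through convex bodies to a geodesic sphere if and only if $\Psi(0,1,\dots,1)=0$.
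\end{thm}

For example, $(E_k/E_l)^\alpha$ has this property exactly when $k=n$. For the classical speeds the failure in (c) is more than a loss of convexity.

\begin{thm}\label{sing}
Let $\Psi=E_k^\alpha$ with $1\le k\le n-1$ and $\alpha>0$. For every $\varepsilon>0$ there is a smooth closed convex hypersurface $M_0\subset\HH$ with
\[
1-\varepsilon<\kappa_i<1+\varepsilon,\qquad i=1,\dots,n,
\]
such that the smooth solution of \eqref{flow} has a finite maximal time of existence. Here solutions are families of immersions with $\kappa\in\Gamma_k=\{E_1,\dots,E_k>0\}$. For the volume preserving mean curvature flow, $k=\alpha=1$, no condition on $\kappa$ is imposed.
\end{thm}

The proof of Theorem \ref{main}(a) also works in Euclidean space.

\begin{thm}\label{eucl}
Let $\Psi$ satisfy Assumption \ref{ass}. Every smooth closed convex solution of \eqref{flow} in $\mathbb R^{n+1}$ defined on $[0,\infty)$ converges exponentially in $C^\infty$ to a round sphere.
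\end{thm}

Huisken \cite{Hui} proved that the volume preserving mean curvature flow takes every convex hypersurface of $\mathbb R^{n+1}$ to a sphere. This was extended by McCoy \cite{Mc} to speeds of degree one with suitable concavity, and by Andrews and Wei \cite{AW2} to all powers of $E_k$. In $\HH$, Cabezas-Rivas and Miquel \cite{CM} obtained the analogue of Huisken's theorem for $h$-convex data. See \cite{AW1,BP} for other speeds under the same hypothesis. Andrews, Chen and Wei \cite{ACW} weakened it to positive sectional curvature, which is also the setting of the recent work \cite{LWZZ} on curvature quotients. One motivation for these flows was the family of Alexandrov--Fenchel inequalities, now proved for all convex bodies by Wei and Zhang \cite{WZ}.

Wei, Yang and Zhou \cite{WYZ1} singled out the open question of whether convexity alone guarantees convergence of volume preserving flows in $\HH$. They gave a positive answer for $\Psi=K^\alpha$, and in \cite{WYZ2} for a class of functions $f(K)$. Theorem \ref{main} decides the question for all homogeneous speeds satisfying Assumption \ref{ass}. Theorem \ref{sing} shows that the answer is negative for the mean curvature. It also shows that the thresholds in \cite{CM} and \cite{ACW} are optimal: neither $\kappa_i\ge1-\varepsilon$ nor $\kappa_i\kappa_j\ge1-\varepsilon$ is enough.

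The convergence proofs cited above use either uniform curvature estimates or a monotone quermassintegral. Neither is available for general $\Psi$. We use instead the support function $u$ of $\Omega_t$ with respect to exterior horoballs and a base point $o$, and the quantity
\begin{equation}\label{defd}
d(o,\Omega)=\sup_{\theta\ne\theta'\in\Sn}\frac{2\sinh\frac12\big(u(\theta)-u(\theta')\big)}{|\theta-\theta'|}.
\end{equation}
It vanishes only for balls centered at $o$. The monotonicity of its Euclidean analogue goes back to the reflection estimates of Chow and Gulliver \cite{CG}. We show that, for $o$ near the center of an inball, $d$ drops by a fixed factor in a fixed time. The proof doubles the variables, as in \cite{AC,IL}. The key point is that at a maximizing pair the second order condition contains a favorable term, quadratic in the deviation of the curvature from that of a certain sphere. Parabolicity is therefore needed only near that sphere.

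The examples of Theorem \ref{sing} consist of two very large balls joined by a tube. The balls hold $\phi$ close to the speed of a horosphere, and at that value every tube contracts.

\begin{rem}
Weak solutions are natural in this generality, since contraction flows by general speeds can lose smoothness \cite{AMZ}. The Alexandrov reflection property is part of our definition of a weak solution. We do not claim uniqueness beyond the time of classical existence.
\end{rem}

In \S\ref{s2} we introduce the support function and weak solutions. The two-point estimate is proved in \S\ref{s3}, and Theorem \ref{main}(b) in \S\ref{s4}. In \S\ref{s5} and \S\ref{s6} we prove Theorem \ref{main}(a) and Theorem \ref{eucl}. Theorem \ref{main}(c) and Theorem \ref{sing} are proved in \S\ref{s7}.

\section{Preliminaries}\label{s2}
\subsection{The support function}
We use the hyperboloid model $\HH\subset\mathbb R^{n+1,1}$. Fix $o\in\HH$ and let $\Sn$ be the unit sphere of $T_o\HH$. For $\theta\in\Sn$, the function $\beta_\theta(x)=-\log(-\langle x,o+\theta\rangle)$ has unit gradient, and its superlevel sets are horoballs. The support function of a convex body is
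\[
u(\theta)=\max_{x\in\Omega}\beta_\theta(x).
\]
The signed distance to $\partial\Omega$, negative inside, equals $\max_\theta(\beta_\theta(x)-u(\theta))$. Thus $\min u=\dist(o,\partial\Omega)$ if $o\in\Omega$, while $\max u=\max_\Omega\dist(o,\cdot)$. The outer parallel body at distance $\lambda$ has support function $u+\lambda$.

Horoballs are strictly convex, so the maximum defining $u(\theta)$ is attained at a single point $X$. Hence $u$ is $C^1$ and semiconvex, and Hausdorff convergence of convex bodies implies $C^1$ convergence of their support functions. We have $X+\nu=e^u(o+\theta)$ for an outer normal $\nu$ at $X$, and $X$ is determined by $\theta$, $u(\theta)$ and $\nabla u(\theta)$. The hyperbolic sine of the distance from $o\in\Omega$ to the supporting hyperplane $\nu^\perp$ is $\sinh u-\frac12e^{-u}|\nabla u|^2$. Therefore
\begin{equation}\label{grad}
e^{2u}\ge1+|\nabla u|^2+2\sinh r\qquad\text{if }B_r(o)\subset\Omega .
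\end{equation}

Put
\begin{equation}\label{W}
\W[u]=\tfrac12I+e^{-2u}\Big(\nabla^2u-\nabla u\otimes\nabla u+\tfrac12(|\nabla u|^2-1)I\Big).
\end{equation}
If $\varphi$ is smooth and $\W[\varphi]>0$, the envelope of the horospheres $\{\beta_\theta=\varphi(\theta)\}$ is a smooth hypersurface, and the eigenvalues of $\W[\varphi]$ are $w_i=(1+\kappa_i)^{-1}$; see \cite{EGM}. The support function of a point has $\W=0$, and that of a half-space has $\W=I$. Comparing $\Omega$ with the point $X$ and with a supporting half-space gives
\begin{equation}\label{0I}
\W[\varphi]\ge0\ \text{ if $\varphi$ touches $u$ from above},\qquad
\W[\varphi]\le I\ \text{ if $\varphi$ touches $u$ from below}.
\end{equation}

The set of null vectors $\zeta=e^{u(\theta)}(o+\theta)$ does not depend on $o$, and the quotient in \eqref{defd} equals $-\langle o,\zeta-\zeta'\rangle/|\zeta-\zeta'|$. This is the hyperbolic sine of the signed distance from $o$ to a hyperplane. Hence $\arsinh d(o,\Omega)$ is $1$-Lipschitz in $o$. So is $\frac12\osc u$.

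An \emph{incenter} of $\Omega$ is the center of a largest ball in $\Omega$. If $o$ is an incenter, every closed hemisphere contains a minimum point of $u$. Applying this to the hemisphere centered at a maximum point, we obtain
\begin{equation}\label{inc}
\sinh(\tfrac12\osc u)\le d(o,\Omega)/\sqrt2\qquad\text{if $o$ is an incenter.}
\end{equation}

\subsection{Weak solutions}
For a positive definite matrix $W$ with eigenvalues $w_i$, set
\[
\psi(W)=\Psi\big((w_1^{-1}-1)_+,\dots,(w_n^{-1}-1)_+\big).
\]
This function is continuous and nonincreasing in $W$. Along a smooth convex solution, $u_t=\phi-\psi(\W[u])$. As in \cite{KK}, we use the primitive $\Lambda$ of $\phi$ in the weak formulation.

\begin{defn}\label{weak}
A weak solution of \eqref{flow} is a Hausdorff continuous family of convex bodies $\Omega_t$ of constant volume, together with a continuous nondecreasing function $\Lambda$ with $\Lambda(0)=0$, such that the following hold for $v=u-\Lambda$.
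\begin{enumerate}
\item[(W1)] If a smooth function $\varphi$ touches $v$ from above (below) at $(\theta,t)$, $t>0$, and $W=\W[\varphi+\Lambda]>0$ there, then $\varphi_t+\psi(W)\le0$ (respectively $\ge0$).
\item[(W2)] If a closed half-space $\Pi^+$ is disjoint from $\Omega_s$ and $\mathsf R$ is the reflection in $\partial\Pi^+$, then $\mathsf R(\Omega_t\cap\Pi^+)\subset\Omega_t$ for all $t\ge s$.
\end{enumerate}
\end{defn}

The definition does not depend on $o$. Smooth convex solutions satisfy (W2) by the Alexandrov reflection argument \cite{CG,AW1}. Write $\bar\Psi(r)=\Psi(\coth r,\dots,\coth r)$. Test functions depending only on $t$ show that, while $u>0$,
\begin{equation}\label{balls}
\frac d{dt}\max_{\Sn}v\le-\bar\Psi(\max u),\qquad \frac d{dt}\min_{\Sn}v\ge-\bar\Psi(\min u).
\end{equation}
Such inequalities are meant in the viscosity sense, and they may be integrated.

\begin{lem}\label{ws}
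A weak solution agrees with the smooth convex solution with the same initial value for as long as the latter exists.
\end{lem}
\begin{proof}
Mark the smooth solution by a tilde and let $e(t)=\max|v-\tilde v|$. The volumes agree, so $u-\tilde u$ vanishes somewhere. Hence $|\Lambda-\tilde\Lambda|\le e$ and $|u-\tilde u|\le2e$. Testing (W1) with $\tilde v$ plus a function of $t$ gives $e'\le Ce$ while $e$ is small. Thus $e\equiv0$.
\end{proof}

\subsection{The theorem on sums}
We need the following form of \cite[Theorem 3.2]{CIL}. A jet $(b,p,Z)$ lists the time derivative, the gradient and the spatial Hessian of a test function.

\begin{lem}\label{sums}
Let $U,U'$ be continuous and let $\varphi_1,\varphi_2$ be $C^2$. Suppose that $U(x,t)-U'(y,t)-\varphi_1(x,y)-\varphi_2(t)$ has a local maximum at $(\bar x,\bar y,\bar t)$. Let $A=D^2\varphi_1(\bar x,\bar y)$ and $\lambda>0$. Then there are superjets $(b_j,p_j,Z_j)$ of $U$ at points tending to $(\bar x,\bar t)$ and subjets $(b'_j,p'_j,Z'_j)$ of $U'$ at points tending to $(\bar y,\bar t)$ such that
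\[
b_j-b_j'\to\varphi_2'(\bar t),\qquad (p_j,-p_j')\to D\varphi_1(\bar x,\bar y),\qquad (Z_j,Z_j')\to(Z,Z'),
\]
and $-(\lambda^{-1}+\|A\|+1)I\le\operatorname{diag}(Z,-Z')\le A+\lambda A^2$.
\end{lem}

To obtain it, make the maximum strict, give $U'$ its own time variable $t'$, and subtract $j(t-t')^2$. Then apply the cited theorem in space and time, after stretching time so that the time block of the Hessian has norm at most one.

\section{A priori estimates}\label{s3}
\subsection{$C^0$ estimates}
\begin{lem}\label{C0}
Let $\Omega_t$ be a weak solution.
\begin{enumerate}
\item[(i)] All $\Omega_t$ lie in a fixed ball, and their inradii are bounded below by some $r_0>0$.
\item[(ii)] If $s\le t$, every incenter of $\Omega_t$ belongs to $\Omega_s$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Let $\Omega_0\subset B_{R_0}(o)$ and $x\in\Omega_t$. If $\dist(o,y)<\dist(o,x)-2R_0$, every point of $\Omega_0$ is closer to $y$ than to $x$, so $y\in\Omega_t$ by (W2). Since the volume is fixed, $\dist(o,x)$ is bounded. The inradius bound follows from the volume constraint and the Blaschke selection theorem.

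(ii) Suppose that an inball $B$ of $\Omega_t$ has center $p\notin\Omega_s$. Let $\Pi^+$ be disjoint from $\Omega_s$ and contain $p$ in its interior. Then $\mathsf RB\subset B\cup\mathsf R(B\cap\Pi^+)\subset\Omega_t$, so $\mathsf Rp$ is an incenter. These points fill an open set as $\Pi^+$ varies. But $\dist(\cdot,\partial\Omega_t)$ cannot be constant on an open set.
\end{proof}

\subsection{An algebraic lemma}
The next lemma takes the place of uniform parabolicity.

\begin{lem}\label{alg}
Given $C_0\ge2$ there are $c,C,m_0>0$, depending only on $C_0,n,\Psi$, with the following property. Let $m=0$ or $m\ge m_0$, let $0<\sigma\le1$, and let $\E>0$ be small in terms of $m,C_0,n,\Psi$. Let
\[
\bar W=\bar wI+\gamma\,e_1\otimes e_1,\qquad C_0^{-1}\le\bar w\le\tfrac12,\qquad|\gamma|\le C_0\E.
\]
Suppose that symmetric matrices $W>0$ and $W'\le I$ satisfy, for all $x,y\in\mathbb R^n$,
\begin{equation}\label{key}
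\begin{split}
(W-\bar W)(x,x)-(W'-\bar W)(y,y)\le{}&C_0(x_1-y_1)^2+\frac{C_0}\sigma\sum_{i\ge2}(x_i-y_i)^2\\
&+\sigma\E\Big(C_0|y|^2-\frac m{C_0}y_1^2\Big).
\end{split}
\end{equation}
Then $W'>0$, and
\begin{enumerate}
\item[(i)] $\psi(W')\le e^{-cm\sigma\E}\psi(W)$ if $m\ge m_0$;
\item[(ii)] $\psi(W')\le\min\{C,\psi(W)+C\E\}$ if $m=0$ and $\sigma\ge\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
We take $(1+m^2)\E$ small. Put $S=W-\bar W$ and $b=Se_1$. Setting $y=0$ in \eqref{key} and using $W>0$, we get
\[
S\ge-CI,\qquad W_{11}\le C,\qquad \|S\|+|b|^2\le C/\sigma .
\]
For a small constant $\lambda$, use \eqref{key} once with $x=y+\lambda\sigma Sy$ and once with $x=y+\lambda\langle b,y\rangle e_1$. The average of the two results is
\[
W'\ge W+\tfrac\lambda2(\sigma S^2+b\otimes b)+\sigma\E\big(C_0^{-1}m\,e_1\otimes e_1-C_0I\big).
\]
Let $W_0=W+\frac\lambda4b\otimes b$ and $S_0=W_0-\bar wI$. Since $S_0^2\le3S^2+C\sigma^{-1}b\otimes b+C\E^2I$, there are constants $c_1,C_1$ with $c_1\sigma\|S_0\|\le1$ and
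\begin{equation}\label{N}
W'>W_0+\tfrac\lambda8b\otimes b+\sigma N,\qquad N:=c_1S_0^2-C_1\E I+C_0^{-1}m\E\,e_1\otimes e_1 .
\end{equation}

Consider $W_s=W_0+s\sigma N$ for $0\le s\le1$. The number $c_1(w-\bar w)^2-C_1\E$ is positive unless $w$ is very close to $\bar w$. Looking at the eigenvalues of $W_0$, we find $W_s\ge\frac12W_0>0$, and in particular $W'>0$. In the same way $W_1<I$ implies $W_0<I$, so $W_s<I$.

Next we locate $e_1$ in the spectrum of $W_s$. From $(\bar w+\gamma)y_1=W(e_1,y)-\langle b,y\rangle$ and the Cauchy--Schwarz inequality we get $y_1^2\le CW_0(y,y)$. Hence $(W_s^{-1})_{11}\le C$. Also
\begin{equation}\label{upper}
(W_s)_{11}\le1-c .
\end{equation}
Indeed, $x=y$ in \eqref{key} gives $W\le2I$, so $(W_s)_{11}\le W_{11}+\frac1{10}$ if $\lambda$ and $c_1$ are small. This proves \eqref{upper} when $W_{11}\le\frac45$. Otherwise $b_1\ge\frac14$, and \eqref{N} gives $(W_s)_{11}\le1-\lambda/128+C_1\E$.

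Let $f_i$ be an orthonormal eigenbasis of $W_s$ with eigenvalues $w_i$. By these two bounds and Chebyshev's inequality, there is a fixed compact interval $J\subset(0,1)$, containing $[C_0^{-1},\frac12]$ in its interior, such that $\sum_{w_i\in J}\langle f_i,e_1\rangle^2\ge c$. Put $g_i=-\partial\psi/\partial w_i=w_i^{-2}\dot\Psi^i$. Item \eqref{a3} of Assumption \ref{ass} gives
\[
\sum_ig_i\langle f_i,e_1\rangle^2\ge c\sum_{w_i\in J}g_i .
\]
From $(w_i-\bar w)f_i=S_0f_i+s\sigma Nf_i$ we get $|w_i-\bar w|\le2|S_0f_i|+C(1+m)\E$. Therefore
\[
N(f_i,f_i)\ge c(w_i-\bar w)^2-C\E+cm\E\langle f_i,e_1\rangle^2 .
\]
For $m\ge m_0$ large it follows that
\begin{align*}
-\frac1\sigma\frac d{ds}\psi(W_s)=\sum_ig_iN(f_i,f_i)
&\ge c\sum_{w_i\notin J}g_i(1+w_i^2)+(cm-C)\E\sum_{w_i\in J}g_i\\
&\ge cm\E\sum_ig_iw_i\ \ge\ cm\E\,\psi(W_s).
\end{align*}
The last step uses $g_iw_i\ge\kappa_i\dot\Psi^i$ and item \eqref{a2}. Since $W\le W_0$ and $W_1\le W'$, this proves (i).

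In case (ii), $W_0$ and $W_1$ commute and $W_1\ge cI$, so $\psi(W')\le\psi(W_1)\le C$. Let $W_*$ be their entrywise maximum in a common eigenbasis. It differs from $W_1$ by at most $C_1\E$, and only in eigenvalues close to $\bar w$. The corresponding $g_i$ are bounded by item \eqref{a2}. Hence $\psi(W_1)\le\psi(W_*)+C\E\le\psi(W)+C\E$.
\end{proof}

\subsection{The two-point estimate}
\begin{prop}\label{two}
Given $0<r<R$ there are $T,\eta>0$, depending only on $r,R,n,\Psi$, such that the following holds. Let $\Omega_t$ be a weak solution with $B_r(o)\subset\Omega_t\subset B_R(o)$ on a time interval $I$, and let $d(t)=d(o,\Omega_t)$.
\begin{enumerate}
\item[(i)] The function $d(t)$ is nonincreasing on $I$.
\item[(ii)] If $[t_0,t_0+T+1]\subset I$ and $\sinh(\frac12\osc u(\cdot,t_0))\le\frac34d(t_0)$, then
\[
d(t_0+T)\le(1-\eta)\,d(t_0).
\]
\end{enumerate}
\end{prop}
\begin{proof}
We may assume $t_0=0$ and $\Lambda(0)=0$. The constants $c,C$ and those in $O(\cdot)$ depend only on $r,R,n,\Psi$. For $\theta\ne\theta'$ write $v=v(\theta,t)$ and $v'=v(\theta',t)$, likewise $u$ and $u'$, and set
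\[
\sigma=\tfrac12|\theta-\theta'|,\qquad\varsigma=\sqrt{1-\sigma^2},\qquad z=\tfrac12(v-v'),\qquad\tau=R-\tfrac12(v+v').
\]
By \eqref{grad}, $|\sinh z|\le C\sigma$. By \eqref{balls},
\begin{equation}\label{clock}
\bar\Psi(R)\,t\le\tau\le R+\bar\Psi(r)\,t .
\end{equation}
Our barrier will spread as $\tau$ increases. Since $\tau$ stands still where $\Psi$ vanishes, the barrier is not required to spread where the equation has no diffusion.

\smallskip
\textbf{Step 1: the auxiliary function.}
Fix $d_0\in(d(0),d(0)+1)$ and $\delta\in(0,1)$. Let $\iota=0$ for (i) and $\iota=1$ for (ii). With large constants $m,B,M$, to be chosen in this order, put
\[
\ell_0=0.64B+R,\qquad T=(\ell_0+1)/\bar\Psi(R),\qquad \chi(\ell)=\iota\,(e^\ell-e^{\ell_0})_+^3+\delta e^\ell,
\]
\[
G(\sigma,\tau,t)=\eta_0d_0\Big(e^{-Mt}\chi(B\sigma^2+\tau)+\delta e^{-M(T+1)}\log\sigma\Big),
\]
\[
\E=\sigma G_\sigma+G_\tau+\sigma G_{\sigma\tau}+\sigma^2G_{\tau\tau},\qquad
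\mathcal D=\varsigma^2\big(G_{\sigma\sigma}+2G_\sigma/\sigma\big).
\]
The terms of $\E$ are nonnegative, $\E>0$ and $\mathcal D\ge0$. We have $\chi''\ge\chi'\ge\delta$. So for $t\le T+1$, with $a_0=\eta_0d_0e^{-Mt}$,
\[
\E\le a_0(5B\sigma^2\chi''+2\chi'),\qquad \mathcal D\ge a_0\varsigma^2(4B^2\sigma^2\chi''+6B\chi').
\]
Choose $B\ge7m$ with $0.17B\ge R+1$. If $\sigma\ge0.9$, then $B\sigma^2+\tau\ge\ell_0+1$ and so $\chi''\le C\chi$. Thus
\begin{equation}\label{regions}
\mathcal D\ge m\E\quad\text{if }\sigma\le0.9,\qquad -G_t\ge\frac{cM}B\,\E\quad\text{if }\sigma\ge0.9 .
\end{equation}
The constant $\eta_0$ is chosen last. By \eqref{clock} we can take it so small that, for $t\le T+1$, we have $\eta_0\chi\le\frac1{16}$, $G_{\tau\tau}\le1$ and $m\E\le1$, and $\E$ is as small as needed below.

Let $T'\le T+1$ with $[0,T']\subset I$. We claim that
\begin{equation}\label{claim}
\Xi:=\frac{\sinh z}\sigma+G-\frac\delta{T'-t}\le d_0\big(1+\eta_0\delta e^{B+R}\big)\qquad\text{for }0\le t<T'.
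\end{equation}
Letting $\delta\to0$ and $d_0\to d(0)$ then gives (i). It also gives (ii) with $\eta=\eta_0e^{-MT}$, because $\chi\ge1$ at time $T$ by \eqref{clock}.

The claim holds at $t=0$. This is clear if $\iota=0$ or $\sigma\le0.8$, as the cubic term vanishes. Otherwise $\sinh z/\sigma\le\frac{15}{16}d_0$ and $G\le d_0/16$. Suppose that the claim fails. Then $\Xi$ attains its maximum at a point with $t>0$, $\sigma>0$ and $z>0$. Near that point,
\begin{equation}\label{touch}
z\le\omega(\sigma,\tau,t):=\arsinh\Big(\sigma\Big(\max\Xi-G+\frac\delta{T'-t}\Big)\Big),
\end{equation}
with equality at the point itself. There we put $k=-\omega_\tau$ and $q=\varsigma\omega_\sigma$. Differentiating $\sinh\omega$ gives
\begin{equation}\label{om}
\begin{gathered}
\sigma\omega_\sigma=\tanh z+O(\sigma\E),\qquad \varsigma^2\omega_{\sigma\sigma}=-q^2\tanh z-\frac{\sigma\mathcal D}{\cosh z},\qquad 0\le k\le\sigma\E,\\
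|\omega_\sigma|+|\omega_{\tau\tau}|\le C,\qquad|\omega_{\sigma\tau}|+\sigma|\omega_{\tau\tau}|\le C\E,\qquad \omega_t>-\frac{\sigma G_t}{\cosh z}\ge0 .
\end{gathered}
\end{equation}

\smallskip
\textbf{Step 2: the conditions at the maximum.}
Identify $T_{\theta'}\Sn$ with $T_\theta\Sn$ by the reflection exchanging $\theta$ and $\theta'$. Choose an orthonormal basis with $e_1$ tangent at $\theta$ to a minimizing geodesic from $\theta'$, pointing away from $\theta'$. Let $\xi,\xi'$ be normal coordinates at the two points, and put $P=\frac12(\xi+\xi')$ and $Q=\frac12(\xi-\xi')$. To second order, the increment of $\sigma$ is
\[
\varsigma P_1-\frac\sigma2|P|^2+\frac{\varsigma^2}{2\sigma}\sum_{i\ge2}Q_i^2 .
\]
Suppose first that $v$ is smooth. Then \eqref{touch} gives
\begin{equation}\label{first}
\nabla u=\frac{q\,e_1}{1-k},\qquad\nabla u'=-\frac{q\,e_1}{1+k},\qquad(1-k)v_t-(1+k)v_t'=2\omega_t .
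\end{equation}
The first order increment of $-\tau$ is therefore $L=q(Q_1+kP_1)/(1-k^2)$. The Hessians $Z,Z'$ of $u$ at $\theta,\theta'$ satisfy
\begin{equation}\label{second}
\begin{split}
(1-k)Z(\xi,\xi)-(1+k)Z'(\xi',\xi')\le\mathcal Q:={}&-2\sigma\omega_\sigma|P|^2+\frac{2\varsigma^2\omega_\sigma}\sigma\sum_{i\ge2}Q_i^2\\
&+2\varsigma^2\omega_{\sigma\sigma}P_1^2-4\varsigma\omega_{\sigma\tau}P_1L+2\omega_{\tau\tau}L^2 .
\end{split}
\end{equation}
Let $W,W'$ be the matrices \eqref{W} formed with $Z,Z'$ and the gradients \eqref{first}. The equation yields
\begin{equation}\label{time}
2\omega_t\le(1+k)\psi(W')-(1-k)\psi(W).
\end{equation}

For a weak solution, let $\varpi,\varpi'$ be the increments of $v,v'$ minus the linear functions with the gradients in \eqref{first}, and let $\Delta t$ be the increment of $t$. For any $\varepsilon>0$, Taylor's formula and Young's inequality turn \eqref{touch} into
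\[
\big[(1-k)\varpi-C_\varepsilon\varpi^2\big]-\big[(1+k)\varpi'+C_\varepsilon\varpi'^2\big]
\le\tfrac12\mathcal Q+\varepsilon(|\xi|^2+|\xi'|^2)+2\omega_t\Delta t+C_\varepsilon(\Delta t)^2
\]
near the point. The brackets are increasing functions of $\varpi$ and $\varpi'$ near zero. We apply Lemma \ref{sums} to them and use \eqref{0I} and (W1). We obtain matrices $Z,Z'$ satisfying \eqref{second} up to the error $\sigma\E(|\xi|^2+|\xi'|^2)$, with $W'\le I$. After a slight increase of $Z$ we also have $W>0$. Inequality \eqref{time} holds provided that $W'>0$.

\smallskip
\textbf{Step 3: reduction to Lemma \ref{alg}.}
Put $x=e^u\xi$ and $y=e^{u'}\xi'$. Adding the gradient terms of \eqref{W} to \eqref{second} gives
\[
(1-k)(W-\tfrac12I)(x,x)-(1+k)(W'-\tfrac12I)(y,y)\le\sum_i\mathcal B_i+C\sigma\E(|x|^2+|y|^2),
\]
where
\begin{align*}
\mathcal B_1&=2(\varsigma^2\omega_{\sigma\sigma}-\sigma\omega_\sigma)P_1^2-2(1+q^2)P_1Q_1-4\varsigma\omega_{\sigma\tau}P_1L+2\omega_{\tau\tau}L^2,\\
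\mathcal B_i&=2\big(\sigma^{-1}\varsigma^2\omega_\sigma Q_i-P_i\big)\big(Q_i+\sigma\omega_\sigma P_i\big),\qquad i\ge2 .
\end{align*}
Let $a=\frac12(u+u')$, $\bar P=\frac12e^{-a}(x+y)$ and $\bar Q=\frac12e^{-a}(x-y)$. Then
\[
P=\bar P\cosh z-\bar Q\sinh z,\qquad Q=\bar Q\cosh z-\bar P\sinh z,\qquad Q+P\tanh z=\frac{\bar Q}{\cosh z}.
\]
By \eqref{om}, the two factors of $\mathcal B_i/2$ for $i\ge2$ are
\[
-\big((1+q^2)\cosh z+O(\E)\big)\bar P_i+O(\sigma^{-1})\bar Q_i
\quad\text{and}\quad
\frac{\bar Q_i}{\cosh z}+O(\sigma\E)P_i .
\]
Also $L=O(1)\bar Q_1+O(\sigma)\bar P_1$. Hence, for a number $\gamma'=O(\E)$,
\begin{align*}
\mathcal B_i&\le-2(1+q^2)\bar P_i\bar Q_i+C\sigma^{-1}\bar Q_i^2+C\sigma\E\bar P_i^2,\qquad i\ge2,\\
\mathcal B_1&\le\big(\gamma'-2(1+q^2)\big)\bar P_1\bar Q_1+C\bar Q_1^2+C\sigma\E\bar P_1^2-c\sigma\mathcal DP_1^2 .
\end{align*}
Note that $4\bar P_i\bar Q_i=e^{-2a}(x_i^2-y_i^2)$ and $P_1^2\ge cy_1^2-C(x_1-y_1)^2$. We replace $\mathcal D$ by its lower bound $m\E$ if $\sigma\le0.9$, and by $0$ otherwise. Then we replace $x,y$ by $x/\sqrt{1-k}$ and $y/\sqrt{1+k}$, which only changes the constants because $k\le\sigma\E$. The result is \eqref{key}, with $0$ in place of $m$ if $\sigma>0.9$, and with
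\[
\bar w=\tfrac12\big(1-e^{-2a}(1+q^2)\big).
\]
Since $a\ge u'$ and $k$ is small, \eqref{grad} and \eqref{first} give $\bar w\ge c$. Thus $C_0$ depends only on $r,R,n,\Psi$.

\smallskip
\textbf{Step 4: conclusion.}
Lemma \ref{alg} shows that $W'>0$, so \eqref{time} holds. Fix $m\ge m_0$ so large that $(1+k)e^{-cm\sigma\E}\le1-k$. If $\sigma\le0.9$, Lemma \ref{alg}(i) and \eqref{time} give $\omega_t\le0$, contrary to \eqref{om}. If $\sigma>0.9$, Lemma \ref{alg}(ii) gives $\omega_t\le C\E$. This contradicts \eqref{om} and \eqref{regions} once $M/B$ is large. So \eqref{claim} holds.
\end{proof}

\section{Long time existence}\label{s4}
We prove Theorem \ref{main}(b) by alternating a contraction flow with passage to an outer parallel body. Assume that $\Psi=0$ on $\partial\Gamma_+$. For $\kappa\in\mathbb R^n$, let $\Psi_j(\kappa)$ be the average of $\Psi(\min\{(\kappa-y)_+,j\})$ over $y\in[1/j,2/j]^n$, the operations being taken componentwise. Then $\Psi_j$ is bounded, Lipschitz, symmetric and nondecreasing, and it vanishes if $\min\kappa_i\le1/j$. Moreover $\Psi_j\le\Psi(\kappa_+)$, and $\Psi_j\to\Psi(\kappa_+)$ locally uniformly. Define $\psi_j$ from $\Psi_j$ as before.

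\subsection{The contraction step}
Given a convex body $\Omega$, consider the level set equation
\begin{equation}\label{ls}
U_t=|DU|\,\Psi_j(\kappa[U]),\qquad U(\cdot,0)=\min\{\dist(\cdot,\Omega),1\},
\end{equation}
where $\kappa[U]$ denotes the eigenvalues of $D^2U/|DU|$ on $DU^\perp$. As $\Psi_j$ is bounded, the operator is continuous even where $DU=0$. In the half-space model, $\kappa_i=x_{n+1}\kappa_i^E-\nu^E_{n+1}$ in terms of Euclidean quantities. Since $\Psi_j$ is bounded and Lipschitz, the structure condition \cite[(3.14)]{CIL} holds on relatively compact domains, and with it the comparison principle \cite[Theorem 8.2]{CIL}. Perron's method gives a continuous solution. It is nondecreasing in $t$, and its sublevel sets recede with speed at most $\sup\Psi_j$.

\begin{lem}\label{step}
The sets $K_t=\{U(\cdot,t)\le\lambda\}$, $0<\lambda<1$, are convex. If $\mathsf R(\Omega\cap\Pi^+)\subset\Omega$, then $\mathsf R(K_t\cap\Pi^+)\subset K_t$. For all but countably many $\lambda$, and while $K_t$ has interior points, the support function of $K_t$ satisfies \emph{(W1)} with $\psi_j$ in place of $\psi$ and $\Lambda=0$.
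\end{lem}
\begin{proof}
Suppose that $U(\cdot,t_1)$ exceeds $m=\max\{U(x,t_1),U(y,t_1)\}$ somewhere on the segment $[x,y]$. We have $U\le m$ on $\{x,y\}\times[0,t_1]$ and on $[x,y]\times\{0\}$. Let $r$ be the distance to the geodesic through $x$ and $y$. For $\varepsilon$ small and $A$ large, the maximum of $U-Ar^2-\varepsilon t$ over a solid tube around $[x,y]$ and $0\le t\le t_1$ is attained inside the tube, with $t>0$ and $r<1/j$. The level sets of $r$ have the principal curvature $\tanh r<1/j$. So \eqref{ls} gives $\varepsilon\le0$, a contradiction. This proves convexity.

The reflection hypothesis gives $U\circ\mathsf R\le U$ on $\Pi^+$ at $t=0$. This inequality persists by comparison.

For all but countably many $\lambda$, the set $\{U=\lambda\}$ has measure zero in space-time. The volumes of the convex sets $K_t$ and $\{U(\cdot,t)<\lambda\}$ are continuous in $t$, so the second set is the interior of the first for every $t$. By the invariance of \eqref{ls} under relabeling of the levels \cite{CGG}, $K_t$ then satisfies the viscosity inequalities with respect to smooth moving hypersurfaces touching from either side.

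Let $\varphi$ touch the support function $u$ of $K_t$ at $(\theta_0,t_0)$ with $\W[\varphi]>0$, and let $x_0\in\partial K_{t_0}$ be the support point for $\theta_0$. The function $\varphi-\beta_\theta(x_0)$ of $\theta$ has a critical point at $\theta_0$ with Hessian $e^{2\varphi}\W[\varphi]>0$. So for a small closed neighborhood $V$ of $\theta_0$, the function
\[
\varrho(x,t)=\max_{\theta\in V}\big(\beta_\theta(x)-\varphi(\theta,t)\big)
\]
is smooth near $(x_0,t_0)$. Its zero set has normal velocity $\varphi_t$ and principal curvatures $w_i^{-1}-1$. If $\varphi\ge u$, then $\varrho\le0$ on $K_t$, and the zero set touches from outside.

If $\varphi\le u$, then $\theta_0$ is isolated in the set $\{\theta:\beta_\theta(x_0)=u(\theta,t_0)\}$. This set corresponds to the unit normals at $x_0$ and is connected, so it equals $\{\theta_0\}$. It follows that $\{\varrho<0\}\subset\operatorname{int}K_t$ near $(x_0,t_0)$, and the zero set touches from inside. This gives both inequalities in (W1).
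\end{proof}

\subsection{Proof of Theorem \ref{main}(b)}
Choose $h=h_j$ with $h_j(1+\sup\Psi_j)\to0$, and start from $\Omega^j_0=\Omega_0$. Given $\Omega=\Omega^j_{ih}$, pick a nonexceptional level $\lambda_i>0$ in Lemma \ref{step} such that the volume of the parallel body $K_0$ exceeds $\max\{|\Omega|,|\Omega_0|\}$ by an amount in $(0,2^{-i}h)$. For $ih<t\le(i+1)h$ put
\[
\Omega^j_t=K_{t-ih},\qquad\Lambda_j(t)=\lambda_0+\dots+\lambda_i .
\]
The volumes are at most $|\Omega_0|+2h$, and reflection inclusions are preserved. By the proof of Lemma \ref{C0}(i), the bodies stay in a fixed ball, and each step starts with inradius at least some $r_0>0$. So for large $j$ the construction continues for all time, and $|\Omega_t^j|\to|\Omega_0|$ uniformly.

The function $v_j=u_j-\Lambda_j$ is continuous and nonincreasing in $t$. It satisfies (W1) with $\psi_j,\Lambda_j$ on each interval $(ih,(i+1)h]$; as usual, the inequalities extend to the right endpoint.

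For small $r$, every point of $\Omega_s^j$ lies within distance $Cr$ of the center of a ball of radius $r$ contained in $\Omega_s^j$. Apply the second inequality of \eqref{balls} with that center as base point. We get
\[
u_j(\cdot,t)\ge u_j(\cdot,s)-Cr+\Lambda_j(t)-\Lambda_j(s)\qquad\text{if }0\le t-s\le\frac r{2\bar\Psi(r/2)} .
\]
For such $s,t$ we therefore have $0\le v_j(\cdot,s)-v_j(\cdot,t)\le Cr$. Comparing volumes also gives $\Lambda_j(t)-\Lambda_j(s)\le Cr+o(1)$. Hence a subsequence of $(v_j,\Lambda_j)$ converges locally uniformly to a continuous limit. The limit bodies have volume $|\Omega_0|$ and satisfy (W2). They satisfy (W1) by the stability of viscosity inequalities. Together with Lemma \ref{ws}, this proves Theorem \ref{main}(b).\qed

\section{Hausdorff convergence}\label{s5}
Let $\Omega_t$ be a global convex solution, let $p_t$ be an incenter of $\Omega_t$, and let $r_\infty$ be the radius of a ball of volume $|\Omega_0|$.

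\subsection{Subsequential limits}
\begin{lem}\label{sub}
If $t_j\to\infty$ and $\Omega_{t_j}\to\Omega_\infty$, then $\Omega_\infty$ is a ball.
\end{lem}
\begin{proof}
By Lemma \ref{C0}(ii), all limit points of $p_t$ as $t\to\infty$ lie in the compact convex set $\mathcal C=\bigcap_t\Omega_t$. We may assume $p_{t_j}\to p\in\mathcal C$. Then $p$ is an incenter of $\Omega_\infty$.

Let $o$ be in the relative interior of $\mathcal C$. In the Klein model there is $\lambda\in(0,1)$ such that for every $x\in\mathcal C$ we can write $o=\lambda x+(1-\lambda)x'$ with $x'\in\mathcal C$. For large $t$, some $x\in\mathcal C$ satisfies $B_{r_0/2}(x)\subset\Omega_t$. By convexity, a fixed ball about $o$ lies in $\Omega_t$ for all large $t$.

By Proposition \ref{two}(i), $d(o,\Omega_t)$ converges. If the limit is positive, the hypothesis of Proposition \ref{two}(ii) must fail for all large $t$. Whether or not the limit is positive, the lower semicontinuity of $d$ gives
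\[
\tfrac34\,d(o,\Omega_\infty)\le\sinh(\tfrac12\osc u_\infty),
\]
where $u_\infty$ is the support function of $\Omega_\infty$ based at $o$. Let $o\to p$ and compare with \eqref{inc}. Since $\frac34>\frac1{\sqrt2}$, we find $d(p,\Omega_\infty)=0$.
\end{proof}

\subsection{Exponential convergence}
\begin{prop}\label{haus}
The bodies $\Omega_t$ converge exponentially in the Hausdorff distance to a ball $B_{r_\infty}(p_\infty)$.
\end{prop}
\begin{proof}
By Lemma \ref{sub} and the $C^1$ convergence of support functions, $D(t)=d(p_t,\Omega_t)\to0$. Let $t_1$ be large and put $D_1=D(t_1)$. With base point $p_{t_1}$, Proposition \ref{two}(i), the volume constraint and continuity in time give
\begin{equation}\label{trap}
\osc u\le2D_1,\qquad|u-r_\infty|\le2D_1,\qquad\dist(p_t,p_{t_1})\le2D_1\qquad(t\ge t_1).
\end{equation}
We may assume $D_1>0$. Proposition \ref{two} applies for $t\ge t_1$, with $r=r_\infty/2$ and $R=2r_\infty$, at every base point in $B_{3D_1}(p_{t_1})$.

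We claim that there is $N$, independent of $t_1$, such that $D(t)\le D_1/2$ at one of the times $t=t_1+iT$, $1\le i\le N$. Suppose not. Cover $\overline B_{2D_1}(p_{t_1})$ by $N_0(n)$ balls of radius $D_1/1000$. One of them, with center $o$, contains $p_t$ for at least $N/N_0$ of these times. At each such time, \eqref{inc} and the Lipschitz dependence on the base point give, for $u$ based at $o$,
\[
\sinh(\tfrac12\osc u)\le\frac{D(t)}{\sqrt2}+\frac{D_1}{500}\le\frac34\Big(D(t)-\frac{D_1}{500}\Big)\le\frac34\,d(o,\Omega_t).
\]
So Proposition \ref{two}(ii) applies at each of them. Since $d(o,\Omega_{t_1})\le7D_1$, at the last one we get
\[
D_1/3\le d(o,\Omega_t)\le7(1-\eta)^{N/N_0-1}D_1 .
\]
This is false for large $N$, and the claim follows. Iterating it and using \eqref{trap} proves the proposition.
\end{proof}

\section{Smooth convergence}\label{s6}
\subsection{Regularity for large times}
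We take $p_\infty$ as base point. The next lemma follows the small perturbation method of Savin \cite{Sav}; see \cite{Wang} for parabolic equations. We include a proof because our equation is only continuous in $t$.

\begin{lem}\label{reg}
For large $t$, the functions $u(\cdot,t)$ are bounded in $C^{2,1/2}(\Sn)$, and $v_t=-\psi(\W[u])$ holds pointwise.
\end{lem}
\begin{proof}
Fix $(\theta_0,t_0)$, take normal coordinates $x$ at $\theta_0$, and let $Q_\rho=\{|x|<\rho,\ |t-t_0|<\rho^2\}$. For a quadratic polynomial $P$ close to the constant $r_\infty$, put $\hat P=P(x)+b(t)$, where
\[
(b-\Lambda)'=-\psi\big(\W[\hat P](0,t)\big),\qquad b(t_0)=0 .
\]

\emph{Claim.} There are $\vartheta,\varepsilon_0\in(0,1)$ and $C$ with the following property. Suppose that $\rho$, $\sup_{Q_\rho}|u-r_\infty|$ and the coefficients of $P-r_\infty$ are at most $\varepsilon_0$ in size, and that $|u-\hat P|\le\rho^{5/2}$ on $Q_\rho$. Then there is a quadratic polynomial $P_1$ with $|P_1-P|\le C\rho^{5/2}$ for $|x|<\rho$ and $|u-\hat P_1|\le(\vartheta\rho)^{5/2}$ on $Q_{\vartheta\rho}$.

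To prove it, let $\mu=\rho^{1/2}$ and $f(x,t)=\rho^{-5/2}(u-\hat P)(\rho x,t_0+\rho^2t)$. We now center the cylinders at the origin, so $|f|\le1$ on $Q_1$. For test functions whose first and second spatial derivatives are at most $c/\mu$, the function $f$ is a viscosity solution of
\begin{equation}\label{resc}
f_t=F(D^2f,t)+O(\mu).
\end{equation}
Here $F$ is uniformly elliptic and $F(0,t)=0$. As $\varepsilon_0\to0$, $F(Z,t)$ tends locally uniformly to $c_\infty\operatorname{tr}Z$ with $c_\infty>0$.

Semiconvexity of $u$ gives $D^2f\ge-C/\mu$, hence $|Df|\le C\mu^{-1/2}$ on $Q_{7/8}$. We now use the argument of Ishii and Lions \cite{IL} to show that, for a large constant $L$ and small $\mu$,
\begin{equation}\label{hold}
f(x,t)-f(y,t)\le L|x-y|^{1/2}+\mu^{1/10}\qquad\text{on }Q_{3/4}.
\end{equation}
If this fails at $(x_1,y_1,t_1)$, then for a suitable absolute constant $C_1$ the function
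\[
f(x,t)-f(y,t)-L|x-y|^{1/2}-\mu^{1/10}-C_1\big(|x-x_1|^2+|y-y_1|^2+|t-t_1|^2\big)
\]
has a positive interior maximum in $Q_{7/8}$. The gradient bound forces $s=|x-y|\ge c\mu^{3/5}$ there. Lemma \ref{sums}, with $\lambda=c/\|A\|$, gives jets whose spatial parts are $O(L\mu^{-9/10})$, so they are admissible in \eqref{resc}. The matrix $Z-Z'$ is at most $CI$ and has an eigenvalue below $-cLs^{-3/2}$. Subtracting the two viscosity inequalities gives $cLs^{-3/2}\le C$, which is false for large $L$. This proves \eqref{hold}.

Comparison with the barriers $f(x_1,t_1)\pm\big(\varepsilon+C_\varepsilon|x-x_1|^2+C_\varepsilon'(t-t_1)\big)$ gives a corresponding modulus in time. So along any sequence with $\varepsilon_0\to0$, a subsequence of the functions $f$ converges uniformly on $Q_{1/2}$ to a bounded solution of $f_t=c_\infty\Delta f$. On $Q_\vartheta$ this limit differs from its Taylor polynomial $\tilde P(x)+c_\infty t\Delta\tilde P$ by at most $C\vartheta^3$. Fix $\vartheta$ with $C\vartheta^3\le\frac12\vartheta^{5/2}$. Then $P_1=P+\rho^{5/2}\tilde P(\cdot/\rho)$ has the required properties far along the subsequence. The claim follows by contradiction.

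Fix a small $\rho_0$ and take $P=r_\infty$. By \eqref{balls} and Proposition \ref{haus},
\[
\Lambda(t)-\Lambda(t_0)=\bar\Psi(r_\infty)(t-t_0)+o(1)\qquad\text{for }|t-t_0|\le1
\]
as $t_0\to\infty$. Thus $b=o(1)$, and the claim applies with $\rho=\rho_0$ for all large $t_0$. It can be iterated indefinitely, since the coefficients change by at most $C\rho_0^{1/2}$ in total. We obtain $P_\infty$ with $|u-\hat P_\infty|\le C\rho^{5/2}$ on $Q_\rho$ for all $\rho\le\rho_0$. As $(\theta_0,t_0)$ is arbitrary, both assertions follow.
\end{proof}

\subsection{Proof of Theorem \ref{main}(a)}
By Lemma \ref{reg} and interpolation, $\nabla^2u$ is continuous for large $t$, and $u\to r_\infty$ in $C^2$. Spatial difference quotients of $v$ therefore solve linear uniformly parabolic equations whose coefficients are H\"older continuous in space and continuous in time. The interior Schauder estimates for spatial derivatives need no H\"older continuity in time \cite{Br}. Applying them repeatedly bounds $u(\cdot,t)$ in every $C^k$, uniformly for large $t$. By Lemma \ref{ws}, $\Omega_t$ is then a smooth solution. Interpolation with Proposition \ref{haus} gives exponential convergence in every $C^k$.\qed

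\subsection{Proof of Theorem \ref{eucl}}
In $\mathbb R^{n+1}$ let $u$ be the usual support function. Put $\W[u]=\nabla^2u+uI$, $\psi(W)=\Psi(w_1^{-1},\dots,w_n^{-1})$ and $\bar\Psi(r)=\Psi(1/r,\dots,1/r)$. Replace $\sinh$ and $\arsinh$ by the identity in the definitions of $d$, $\Xi$ and $\omega$. The bound $|\nabla u|\le R$ replaces \eqref{grad}.

In Step 3 of Proposition \ref{two} take $x=\xi$ and $y=\xi'$. We now have
\[
u|\xi|^2-u'|\xi'|^2=a(|\xi|^2-|\xi'|^2)+2z(|P|^2+|Q|^2),\quad
\sigma\omega_\sigma=z+O(\sigma\E),\quad \varsigma^2\omega_{\sigma\sigma}=-\sigma\mathcal D.
\]
So \eqref{second} gives \eqref{key} with $\bar w=a\in[r,R]$. In Lemma \ref{alg}, the bounds $W'\le I$ and $\bar w\le\frac12$ served only to keep eigenvalues away from $1$. They are not needed now. We replace \eqref{upper} by $(W_s)_{11}\le C$, which follows from $W_{11}\le C$ and $|b|^2\le C/\sigma$, and we take $J$ compact in $(0,\infty)$. Lemma \ref{C0}, \S\ref{s5} and the rest of this section are unchanged.\qed

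\section{Formation of singularities}\label{s7}
We prove Theorem \ref{main}(c) and Theorem \ref{sing} together. Normalize $\Psi(1,\dots,1)=1$, and fix $s_1>0$ such that
\begin{equation}\label{tube}
\Psi(\tanh s,\coth s,\dots,\coth s)>1\qquad\text{for }0<s\le s_1 .
\end{equation}
In Theorem \ref{main}(c), any small $s_1$ will do by homogeneity. In Theorem \ref{sing} every $s_1$ will do, because the arithmetic--geometric mean inequality gives
\[
E_k(\tanh s,\coth s,\dots,\coth s)=\coth^ks\,\Big(1-\frac kn+\frac kn\tanh^2s\Big)>(\coth s)^{k-2k/n}\ge1 .
\]
In that case we take $s_1$ so large that $\tanh(s_1/2)$ and $\coth(s_1/2)$ lie in $(1-\varepsilon,1+\varepsilon)$.

\subsection{The barrier}
Write points of $\HH$ as $X=(X_0,X_1,\bar X)$ with $\bar X\in\mathbb R^n$, and call $\{\bar X=0\}$ the axis. For $\delta>0$ define $\varrho_\delta$ by
\[
\sinh\varrho_\delta=\cosh\delta\,|\bar X|-\sinh\delta\,X_0 .
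\]
This is the maximum of the signed distances to the hyperplanes with normals $N_e=(\sinh\delta,0,\cosh\delta\,e)$, $|e|=1$. Off the axis it is smooth with unit gradient. The level set $\{\varrho_\delta=s\}$ has principal curvatures
\[
\bar\kappa_1=\tanh s,\qquad\bar\kappa_2=\dots=\bar\kappa_n=\tanh s+\frac{\cosh\delta}{|\bar X|\cosh s},
\]
and on it
\[
g:=-\sinh\delta\,\frac{\partial\varrho_\delta}{\partial\delta}=\frac{|\bar X|-\cosh\delta\sinh s}{\cosh s}\ge0 .
\]

There are $c,L>0$ and $\delta_*\in(0,1)$ such that
\begin{equation}\label{bar}
\Psi(\kappa)+Lg\ge1+c
\end{equation}
whenever $\delta\le\delta_*$, $-\delta<s\le s_1$, and $\kappa\ge\bar\kappa$ lies in the domain of $\Psi$. To see this, let $g\to0$, $\delta\to0$ and $s\to s_*\in[0,s_1]$. If $s_*>0$, then $\bar\kappa$ tends to the argument in \eqref{tube}. If $s_*=0$, then $\bar\kappa_2\to\infty$ and $\bar\kappa/\bar\kappa_2\to(0,1,\dots,1)$, so $\Psi(\kappa)\to\infty$. For Theorem \ref{sing} we use here that $(0,1,\dots,1)\in\Gamma_k$. This proves \eqref{bar} for small $g$ and $\delta$. For the remaining $g$ we use $\Psi(\kappa)\ge-1$ and take $L$ large.

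Put $T=(s_1+2)/c$. Let $\delta(t)$ solve $\delta'=L\sinh\delta$, with $\delta_0=\delta(0)>0$ so small that $\delta(T)\le\delta_*$ and $-\log\sinh\delta_0>s_1+2$.

\subsection{The initial hypersurface}
For large $R'$, let $p_\pm=(\cosh b,\pm\sinh b,0)$, where $\sinh\delta_0\cosh b=\sinh R'$. In the Klein model, the convex set $\{\varrho_{\delta_0}\le0\}$ is a solid cylinder. The balls $B_{R'}(p_\pm)$ are ellipsoids inscribed in it, and they touch it along the equators
\[
\big\{(p_\pm+\sinh R'\,N_e)/\cosh R':|e|=1\big\}.
\]
Their convex hull consists of the balls and the part of the cylinder between the equators. As $R'\to\infty$, this part stays in a fixed compact set and $b-R'\to-\log\sinh\delta_0$.

Smooth the hull near the two equators by a $C^1$-small change that keeps it convex and rotationally symmetric. Let $\Omega_0$ be its outer parallel body at distance $s_1/2$. Then $M_0$ is smooth, with principal curvatures between $\tanh(s_1/2)$ and $\coth(s_1/2)$. Put $R=R'+s_1/2$. We can arrange that, as $R\to\infty$,
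\begin{equation}\label{init}
\max_{\Omega_0}\varrho_{\delta_0}\le\frac{s_1}2+o(1),\qquad \dist(p_\pm,M_0)\ge R-o(1),\qquad|\Omega_0|\le2|B_R|+O(1).
\end{equation}

In the setting of Theorem \ref{sing}, the smooth solution stays embedded. Indeed, it is rotationally symmetric by uniqueness. Since it is immersed, its profile curve meets the axis only at its ends. Let $X_2$ be the first component of $\bar X$. The function $J=X_0\nu_2-X_2\nu_0$ is the normal component of a Killing field, so it solves the linear equation
\[
\partial_tJ=\dot\Psi^{ij}\big(\nabla_i\nabla_jJ+(h_i^lh_{lj}-g_{ij})J\big).
\]
It vanishes where $X_2=0$. At $t=0$ it is positive where $X_2>0$: this holds on the spheres and on the cylinder, it survives the smoothing, and $J$ is constant along normal geodesics. By the maximum principle, $J$ stays positive where $X_2>0$. The Killing field is tangent to the level sets of $X_1$, so $X_1$ is strictly monotone along the profile curve. Thus $M_t$ is embedded.

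\subsection{Proof of Theorem \ref{main}(c) and Theorem \ref{sing}}
Suppose that a solution of the kind in question exists on $[0,T]$. Put
\[
\Phi(t)=\Lambda(t)-t,\qquad m(t)=\max_{\Omega_t}\varrho_{\delta(t)},\qquad R(t)=\min_\pm\dist(p_\pm,\partial\Omega_t),
\]
with $\Lambda=\int_0^t\phi$ in the smooth case. Consider the largest initial subinterval of $[0,T]$ on which $m<s_1$ and $R(t)>R/2$. There the interior of $\Omega_t$ is connected and contains $p_\pm$, so it meets $\{X_1=0\}$ off the axis. On this hyperplane, $\varrho_\delta+\delta$ is the distance to the axis. Hence $m>-\delta>-1$. On the axis $\varrho_\delta\le-\delta$, so the maximum defining $m$ is attained off the axis.

At a maximum point, a smooth solution has $\nu=D\varrho_\delta$ and $\kappa\ge\bar\kappa$. By \eqref{bar},
\[
(m-\Lambda)'\le-(1+c).
\]
For a weak solution the same inequality follows from (W1). Indeed, with $o=(1,0,0)$ and $\theta=(\theta_1,\bar\theta)$, the support function of $\{\varrho_\delta\le m\}$ is $m-\log(\cosh\delta\,|\bar\theta|-\sinh\delta)$ where the logarithm is defined. It touches $u$ from above in the direction of the normal ray at a maximum point.

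Comparison with the inscribed balls at $p_\pm$ gives $(R(t)-\Lambda)'\ge-\bar\Psi(R/2)=-1-o(1)$. Using \eqref{init}, we obtain
\begin{equation}\label{end}
-1<m(t)\le\frac{s_1}2+\Phi(t)-ct+o(1),\qquad R(t)\ge R+\Phi(t)-o(1).
\end{equation}
The balls $B_{R+1}(p_\pm)$ are disjoint and $|\partial B_R|\to\infty$. So the volume bound in \eqref{init} forces $R(t)\le R+o(1)$. By \eqref{end},
\[
-1-s_1\le\Phi(t)\le o(1).
\]
For large $R$, \eqref{end} now shows that $m\le\frac34s_1$ and $R(t)\ge\frac34R$. The subinterval is therefore all of $[0,T]$. At $t=T$ we get $-1<s_1-cT=-2$. This contradiction proves both results.\qed

\end{document}
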